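\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Toric residue mirror conjecture]{The Toric Residue Mirror
Conjecture via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\addtocounter{section}{-1}

\section{Introduction}

Batyrev and Materov \cite{BM1,BM2} conjectured that the Laurent
coefficients of a toric residue are intersection numbers on
Morrison-Plesser moduli spaces. For Calabi-Yau hypersurfaces this was
proved by Szenes and Vergne \cite{SV1} and by Borisov \cite{B}, and for
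complete intersections by Karu \cite{K} and by Szenes and Vergne
\cite{SV2}. A slightly weaker form of the hypersurface case also follows
from Givental's mirror theorem \cite{KOUY}. We give a short proof of
Karu's theorem for complete intersections (Theorem~\ref{thm-ci}) and of
his expansion for arbitrary polytopes (Theorem~\ref{thm-general}). His
formula for mixed residues (Theorem~\ref{thm-mixed}) comes out of the
same argument.

Szenes and Vergne write the residue as a sum over critical points and
compare it with integrals over a cycle that they analyze by tropical
degeneration. We use instead the algebraic plan of Borisov, which Karu
also follows. The residue is determined by two properties: it vanishes
on multiples of the derivatives of a Laurent polynomial $f$, and it takes
the Hessian of $f$ to the volume of the Newton polytope. So one checks
these for the generating series. The first is easy. The second is the
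main difficulty in \cite[Section~4]{B} and \cite[Lemma~3.2]{K}, where the
Hessian is reduced to a minor, the minor is split into contributions of
facets, and each contribution is treated by a further analysis of minors
in an adapted basis.

Our observation is that the second property holds for the same reason as
the first. Cramer's rule writes the Hessian as a combination of the
derivatives of $f$, in one way for each monomial of $f$
(Lemma~\ref{lem-cramer}). Given a nonzero exponent $\beta$ of the series,
we choose a monomial whose index $p$ has $\beta_p<0$. Then every summand
separately contributes zero to the coefficient at $\beta$
(Lemma~\ref{lem-hess}).

The argument needs only three formal properties of the coefficients, and
these can be read off from the Stanley-Reisner rings of the
Morrison-Plesser fans. For complete intersections we therefore need
neither Jeffrey-Kirwan residues nor an auxiliary completion of the fan.
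The remaining ingredients are adapted from earlier work. The residue
mirror map, Lemmas~\ref{lem-series} and~\ref{lem-ideal} and the
substitution in Section~\ref{sec-ci} come from \cite{B,K}, the limit in
Lemma~\ref{lem-mp} from \cite{B}, and the Cayley construction from
\cite{BM2}. We prove what we need of them. The only results taken without
proof are the standard ones that give meaning to the two sides of the
conjecture; they are recalled in Sections~\ref{sec-coh}
and~\ref{sec-res}.

{\em Notation.} Let $M$ be a lattice of rank $D$ with dual $N$, and let
$\Delta\subset M_\RR$ be a lattice polytope of dimension $D-1$ in the
hyperplane $\deg=1$, where $\deg\in N$. Fix a coherent triangulation
$\cT$ of $\Delta$ with vertices $v_1,\ldots,v_n\in M$. These need not
exhaust the lattice points of $\Delta$. The cones over the simplices form
a fan $\Sigma$ whose support is the cone $C$ over $\Delta$. We identify a
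cone of a simplicial fan with the set of indices of its generators. For a
set $B$ of $D$ indices put $\Vol(B)=|\det(v_i)_{i\in B}|$. The normalized
volume $\Vol(\Delta)$ is the sum of $\Vol(\sigma)$ over the maximal cones
of $\Sigma$. We write $x^m=\prod x_i^{m_i}$ for an integer vector $m$,
$x^J=\prod_{i\in J}x_i$ for a set $J$, and
\[ \pi(m)=\sum_i m_iv_i,\qquad \pos(m)=\{i \mid m_i>0\},\qquad
\ell_w=\sum_i (w,v_i)x_i\quad (w\in N). \]
The positive and negative parts of $m$ are $m^\pm=\max(\pm m,0)$.

\section{Cohomology}\label{sec-coh}

Let $\Xi$ be a complete simplicial fan in a lattice $L$ of rank $d$, with
a lattice generator $u_i$ chosen on each ray. Define $\ell_w$ and $\Vol$
as above, using the $u_i$. The rational cohomology ring of the toric
variety of $\Xi$, graded by $\deg x_i=1$, is
\[ H^*(\Xi)=\QQ[x]\big/\big(\ell_w \text{ for } w\in L^*,\ \ x^J
\text{ for } J\notin\Xi\big). \]
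Its component of degree $d$ is one-dimensional, and integration is the
linear function on this component satisfying
\[ \int_\Xi x^\sigma=\frac{1}{\Vol(\sigma)} \]
for all maximal cones $\sigma$. See \cite[\S 10]{D} or
\cite[Chapter~5]{F}.

Let $R(\Sigma)=\ker\pi\subset\ZZ^n$ be the group of relations among the
$v_i$. A relation $\beta$ is {\em effective} if
$\sum\beta_ih(v_i)\geq0$ for every convex conewise linear function $h$ on
$\Sigma$. The effective relations are the lattice points of the Mori
cone, and we denote their set by $R(\Sigma)_\eff$. For
$\beta\in R(\Sigma)$ we have
\begin{equation}\label{eq-eff}
\pos(-\beta)\in\Sigma \quad\Longrightarrow\quad \beta\in R(\Sigma)_\eff.
\end{equation}
To see this, take a maximal cone containing $\pos(-\beta)$ and subtract
from $h$ the linear function that agrees with it on this cone. The sum is
unchanged and all of its terms become non-negative. The same definitions
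and the same implication apply to complete projective simplicial fans.

\section{Toric residues}\label{sec-res}

Let $a_1,\ldots,a_n$ be indeterminates. Let $S_\Delta$ be the semigroup
algebra of $C\cap M$ over $\QQ(a)$, graded by $\deg$, and let $I_\Delta$
be the ideal spanned by the monomials $t^\mu$ with $\mu$ in the interior
of $C$. For a polynomial $P(x)$ we abbreviate
\[ P(at)=P(a_1t^{v_1},\ldots,a_nt^{v_n}). \]
The logarithmic derivatives of $f=\sum a_it^{v_i}$ are the elements
$f_w=\ell_w(at)$. The Hessian of $f$ is $H_f=H(at)$, where, by the
Cauchy-Binet formula,
\[ H(x)=\det\Big(\sum_i x_i\,v_iv_i^{T}\Big)=\sum_{|B|=D}\Vol(B)^2x^B. \]
Every term of $H_f$ lies in $I_\Delta^D$. The quotient
$I_\Delta^D/\sum_w f_wI_\Delta^{D-1}$ is one-dimensional and is spanned
by $H_f$ (\cite[Theorem~5.1]{C}, \cite[Section~2]{BM1}). The {\em toric
residue} is thus defined as the unique $\QQ(a)$-linear map
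$\Res: I_\Delta^D\to\QQ(a)$ such that
\begin{equation}\label{eq-res}
\Res(f_wI_\Delta^{D-1})=0\ \text{ for all } w\in N,\qquad
\Res(H_f)=\Vol(\Delta).
\end{equation}

Next we explain how residues are expanded. Choose a strictly convex
conewise linear function $h$ on $\Sigma$, perturbed so that the real
numbers $h(v_i)$ are linearly independent over $\QQ$, and give $a^m$ the
weight $\sum m_ih(v_i)$. Let $\Lambda$ be the ring of series
$\sum_{m\in\ZZ^n}c_ma^m$, $c_m\in\QQ$, with only finitely many terms of
weight below any given bound. A nonzero series has a unique term of least
weight, so it can be inverted by factoring out this term and summing a
geometric series. Hence $\Lambda$ is a field containing $\QQ(a)$.

The residues $\Res(t^\mu)$ have the principal determinant of $f$ as a
common denominator \cite[Theorem~2.9]{BM1}. Its Newton polytope is the
secondary polytope, and its term of least weight lies at the vertex
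corresponding to $\cT$ \cite[Chapters~7 and~10]{GKZ}. The {\em Laurent
expansion} of a residue at that vertex is therefore its image in
$\Lambda$.

Here is the identity on which the proof rests. For a set
$J=\{j_1<\cdots<j_{D-1}\}$ define $w_J\in N$ by
$(w_J,v)=\det(v,v_{j_1},\ldots,v_{j_{D-1}})$.

\begin{lemma}\label{lem-cramer} For every index $p$,
\[ H=\sum_{|J|=D-1}(w_J,v_p)\,x^J\,\ell_{w_J}. \]
\end{lemma}

{\bf Proof.} The right hand side is
$\sum_{J,k}(w_J,v_p)(w_J,v_k)\,x^Jx_k$. A term vanishes unless
$B=J\cup\{k\}$ indexes a basis of $M_\RR$. Fix such a $B$ and write
$v_p=\sum_{k\in B}c_kv_k$. Taking degrees gives $\sum c_k=1$. For
$J=B\setminus\{k\}$ we have $(w_J,v_k)=\pm\Vol(B)$, and
$(w_J,v_p)=c_k(w_J,v_k)$ by Cramer's rule. So the coefficient of $x^B$ is
$\sum_k c_k\Vol(B)^2=\Vol(B)^2$. \qed

\section{The residue mirror map}

Call a Laurent monomial $x^m$ {\em interior} if no facet of $C$ contains
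all the $v_i$ with $i\in\pos(m)$. By an {\em evaluation} for $\Sigma$ we
mean a $\QQ$-valued linear function $\langle\cdot\rangle$ on homogeneous
Laurent polynomials of degree $D$ in $x_1,\ldots,x_n$ such that
\begin{itemize}
\item[(E1)] $\langle x^m\rangle=0$ if $\pos(m)\notin\Sigma$;
\item[(E2)] $\langle x^\sigma\rangle=1/\Vol(\sigma)$ for every maximal
cone $\sigma$;
\item[(E3)] $\langle \ell_w\,x^m\rangle=0$ if $w\in N$ and $x^m$ is
interior of degree $D-1$.
\end{itemize}
Evaluations will be constructed in the next two sections. Given one,
define the residue mirror map by
\[ RM(t^\mu)=\sum_{\pi(m)=\mu}\langle x^m\rangle\,a^{-m}
\qquad(\mu\in M,\ \deg\mu=D). \]

\begin{lemma}\label{lem-series} The series $RM(t^\mu)$ lies in $\Lambda$.
\end{lemma}

{\bf Proof.} By (E1) it is enough to consider the terms with
$\pos(m)\subset\sigma$ for one maximal cone $\sigma$. If $h_\sigma$ is
the linear function equal to $h$ on $\sigma$, then $a^{-m}$ has weight
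\[ -h_\sigma(\mu)+\sum_{i\notin\sigma}|m_i|\,(h-h_\sigma)(v_i). \]
Here $(h-h_\sigma)(v_i)>0$ by strict convexity. An upper bound on the
weight leaves finitely many choices of $(m_i)_{i\notin\sigma}$, and these
determine $m$ because $\pi(m)=\mu$. \qed

We may now extend $RM$ to a $\QQ(a)$-linear map with values in $\Lambda$.
For any $\mu\in M$ and any homogeneous polynomial $P\in\QQ[x]$ of degree
$D-\deg\mu$,
\begin{equation}\label{eq-shift}
RM\big(P(at)\,t^\mu\big)=\sum_{\pi(m)=\mu}\langle P\,x^m\rangle\,a^{-m}.
\end{equation}
When $P$ is a monomial, this is just a shift of the summation index.

We will twice use the following remark.
\begin{itemize}
\item[$(*)$] {\em If $\pi(m)\in C$, then a facet of $C$ that contains
$v_i$ for all $i\in\pos(m)$ also contains $\pi(m)$.}
\end{itemize}
Indeed, the inner normal $w$ of the facet satisfies
$0\leq(w,\pi(m))=\sum_{m_i<0}m_i(w,v_i)\leq0$.

\begin{lemma}\label{lem-ideal} $RM(f_wI_\Delta^{D-1})=0$ for all
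$w\in N$.
\end{lemma}

{\bf Proof.} Let $t^\mu\in I_\Delta^{D-1}$. By $(*)$, every $x^m$ with
$\pi(m)=\mu$ is interior. Apply (\ref{eq-shift}) with $P=\ell_w$, and
then (E3). \qed

\begin{lemma}\label{lem-hess} $RM(H_f)=\Vol(\Delta)$.
\end{lemma}

{\bf Proof.} By (\ref{eq-shift}) with $\mu=0$, we have
$RM(H_f)=\sum_{\beta\in R(\Sigma)}\langle Hx^{-\beta}\rangle a^\beta$.
By (E1) and (E2), the constant term is
$\sum_\sigma\Vol(\sigma)=\Vol(\Delta)$.

Let $\beta\neq0$. Since $\sum\beta_i=0$, we can choose $p$ with
$\beta_p<0$. By Lemma~\ref{lem-cramer}, it suffices to prove that for
each $J$
\begin{equation}\label{eq-term}
(w_J,v_p)\,\big\langle \ell_{w_J}\,x^Jx^{-\beta}\big\rangle=0.
\end{equation}
Write $x^m=x^Jx^{-\beta}$, so that $m_p>0$ and
$\pi(m)=\sum_{j\in J}v_j$. If $x^m$ is interior, the second factor
vanishes by (E3). Otherwise some facet contains all $v_i$ with
$i\in\pos(m)$, and in particular $v_p$. By $(*)$ it contains
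$\sum_{j\in J}v_j$, and being a face it contains each $v_j$, $j\in J$.
Then the determinant $(w_J,v_p)$ vanishes. \qed

As $I_\Delta^D$ is spanned over $\QQ(a)$ by $H_f$ and the subspaces
$f_wI_\Delta^{D-1}$, the last two lemmas and (\ref{eq-res}) show that
$\Res=RM$ on $I_\Delta^D$. Take $\mu=0$ and $m=-\beta$ in
(\ref{eq-shift}). Every monomial of $Px^{-\beta}$ has positive exponents
on $\pos(-\beta)$, so by (E1) and (\ref{eq-eff}) only effective $\beta$
contribute. We have proved:

\begin{theorem}\label{thm-eval} Let $\langle\cdot\rangle$ be any
evaluation for $\Sigma$, and let $P\in\QQ[x_1,\ldots,x_n]$ be homogeneous
of degree $D$ with $P(at)\in I_\Delta$. At the vertex of the secondary
polytope given by $\cT$ there is the Laurent expansion
\[ \Res P(at)=\sum_{\beta\in R(\Sigma)_\eff}
\langle P\,x^{-\beta}\rangle\,a^\beta. \]
\end{theorem} \qed

\section{Morrison-Plesser fans}

Let $\Xi$, $L$ and $u_i$ be as in Section~\ref{sec-coh}, and let
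$b=(b_i)$ be a vector of non-negative integers with sum $|b|$. We split
each $u_i$ into $b_i+1$ vectors. Put $L_b=L\oplus\ZZ^{|b|}$, denote the
basis of the second summand by $u_{i,j}$, $1\leq j\leq b_i$, and define
$u_{i,0}$ by
\[ u_{i,0}+u_{i,1}+\cdots+u_{i,b_i}=u_i. \]
Declare a set of pairs $(i,j)$ to be a cone of $\Xi_b$ if the indices $i$
for which it contains all of $(i,0),\ldots,(i,b_i)$ form a cone of $\Xi$.

This is a complete simplicial fan. For suppose that we want to write a
given vector as $\sum c_{i,j}u_{i,j}$, and put $c_i=\min_jc_{i,j}$. The
component of the vector in $\RR^{|b|}$ prescribes the differences
$c_{i,j}-c_i$, and the component in $L_\RR$ then prescribes
$\sum c_iu_i$. The family $(c_{i,j})$ is non-negative with support in
$\Xi_b$ exactly when $(c_i)$ is non-negative with support in $\Xi$. So
every vector has one and only one representation of this kind.

For projective $\Xi$ and a relation $\beta$, the fan $\Xi_{\beta^+}$ is
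the {\em Morrison-Plesser fan} of $\beta$. The definition in
\cite[Section~4]{K} is the same one in Gale dual form: $L_b$ is the
pushout lattice used there, and splitting $u_i$ repeats its Gale dual
vector $b_i+1$ times.

In the cohomology of $\Xi_b$, the linear relations coming from
$\ZZ^{|b|}$ say that $x_{i,0},\ldots,x_{i,b_i}$ are all equal. Calling
this class $x_i$, we get
\begin{equation}\label{eq-sr}
H^*(\Xi_b)=\QQ[x]\Big/\Big(\ell_w\text{ for }w\in L^*,\ \
\prod_{i\in J}x_i^{b_i+1}\text{ for }J\notin\Xi\Big).
\end{equation}
If $\sigma\in\Xi$ is maximal, the $u_{i,0}$ with $i\in\sigma$ together
with all $u_{i,j}$ with $j\geq1$ generate a maximal cone of volume
$\Vol(\sigma)$. Hence
\begin{equation}\label{eq-norm}
\int_{\Xi_b}x^bx^\sigma=\frac1{\Vol(\sigma)}.
\end{equation}

\begin{lemma}\label{lem-mp} For a homogeneous Laurent polynomial $g$ of
degree $d$, choose $b\geq0$ such that $x^bg$ is a polynomial. Then
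\[ \langle g\rangle_\Xi=\int_{\Xi_b}x^bg \]
is independent of $b$. It satisfies {\rm(E1)} and {\rm(E2)} for the fan
$\Xi$, and $\langle\ell_wx^m\rangle_\Xi=0$ for all $w\in L^*$ and all
Laurent monomials $x^m$ of degree $d-1$.
\end{lemma}

{\bf Proof.} For $c\geq0$, multiplication by $x^c$ takes the ideal in
(\ref{eq-sr}) for $b$ into the ideal for $b+c$. So
$Q\mapsto\int_{\Xi_{b+c}}x^cQ$ is a linear function on the
one-dimensional space $H^{d+|b|}(\Xi_b)$. By (\ref{eq-norm}) it agrees
with $\int_{\Xi_b}$ on the nonzero element $x^bx^\sigma$, hence
everywhere. This proves the independence. Property (E2) is
(\ref{eq-norm}), and the two vanishing statements are the relations in
(\ref{eq-sr}). \qed

The rest of this section treats arbitrary polytopes and is not needed for
complete intersections. As in \cite{K}, choose $v_0\in M$ with $-v_0$ in
the interior of $C$, and complete $\Sigma$ to a fan $\hat\Sigma$ by
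adding the cones $\{0\}\cup\tau$ for all $\tau\in\Sigma$ lying in a facet
of $C$. The restriction of $\langle\cdot\rangle_{\hat\Sigma}$ to Laurent
polynomials in $x_1,\ldots,x_n$ is an evaluation for $\Sigma$. Only (E3)
needs checking. If $x^m$ is interior, then
$\{0\}\cup\pos(m)\notin\hat\Sigma$, and Lemma~\ref{lem-mp} gives
\[ \Big\langle\sum_{i=1}^n(w,v_i)x_i\,x^m\Big\rangle_{\hat\Sigma}
=-(w,v_0)\langle x_0x^m\rangle_{\hat\Sigma}=0. \]

The coefficients can also be written as Jeffrey-Kirwan residues
\cite{BV}. Consider rational functions of degree $D-n-1$ on
$R(\hat\Sigma)_\QQ$ whose denominators are monomials in $x_0,\ldots,x_n$.
The residue $JK$ is the linear function on them determined by two rules.
It is zero on a fraction if the variables $x_i$, $i\in J$, of its
denominator do not span $R(\hat\Sigma)_\QQ^*$. If they form a basis and
$\sigma$ is the complement of $J$, then $JK(1/x^J)$ is $1/\Vol(\sigma)$
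when $\sigma\in\hat\Sigma$, and zero otherwise. We claim that
\[ JK(g)=\langle x_0x_1\cdots x_n\,g\rangle_{\hat\Sigma}. \]
The right hand side is well defined by the last assertion of
Lemma~\ref{lem-mp}, and it obeys the second rule by (E1) and (E2). In the
situation of the first rule the $v_i$, $i\notin J$, are linearly
dependent, while these $x_i$ have positive exponents in all monomials of
$x_0\cdots x_n\,g$. So the first rule follows from (E1).

Theorem~\ref{thm-eval} now gives Theorems~3.3 and~4.1 of \cite{K}:

\begin{theorem}\label{thm-general} Let $P\in\QQ[x_1,\ldots,x_n]$ be
homogeneous of degree $D$ with $P(at)\in I_\Delta$. At the vertex of the
secondary polytope given by $\cT$, the Laurent expansion of $\Res P(at)$
is
\[ \sum_{\beta\in R(\Sigma)_\eff}a^\beta
\int_{\hat\Sigma_{\beta^+}}P\,x^{\beta^-}
=\sum_{\beta\in R(\Sigma)_\eff}a^\beta\,
JK\Big(\frac{P\,x^{-\beta}}{x_0x_1\cdots x_n}\Big), \]
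where we set $\beta_0=0$.
\end{theorem} \qed

\section{Complete intersections}\label{sec-ci}

Take a reflexive polytope in a lattice $\overline M$ of rank $d$, with a
coherent lattice triangulation all of whose maximal simplices have $0$ as
a vertex. The triangulation defines a complete projective simplicial fan
$\overline\Sigma$ with generators $\bar v_1,\ldots,\bar v_n$. Let
$\{1,\ldots,n\}=E_1\sqcup\cdots\sqcup E_r$ be a nef-partition. This means
that the conewise linear function $\varphi_j$, equal to $1$ at $\bar v_i$
for $i\in E_j$ and to $0$ at the other generators, is integral and convex
for each $j$. Hypersurfaces are the case $r=1$.

Put $M=\overline M\times\ZZ^r$ and $D=d+r$, let $e_1,\ldots,e_r$ be the
basis of $\ZZ^r$, and let $\deg(y,z)=\sum z_j$. We apply the previous
sections to the $n+r$ vectors
\[ v_i=(\bar v_i,e_j)\quad(i\in E_j),\qquad v_{n+j}=(0,e_j). \]
Their convex hull $\Delta$ is the Cayley polytope
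$\Delta_1*\cdots*\Delta_r$ of the polytopes
$\Delta_j=\conv(\{0\}\cup\{\bar v_i\}_{i\in E_j})$. The cones of $\Sigma$
are the unions of a cone of $\overline\Sigma$ with a subset of
$\{n+1,\ldots,n+r\}$.

If $y=\sum y_i\bar v_i$ with $(y_i)$ non-negative and supported on a cone
of $\overline\Sigma$, then
\[ (y,z)=\sum_{i=1}^n y_iv_i+\sum_{j=1}^r(z_j-\varphi_j(y))\,v_{n+j}. \]
So $\Sigma$ subdivides the set where $z_j\geq\varphi_j(y)$ for all $j$.
This set is convex, hence equal to $C$. The resulting triangulation $\cT$
of $\Delta$ is coherent, since a strictly convex function on
$\overline\Sigma$ pulls back to one on $\Sigma$. A cone of $\Sigma$ that
omits the index $n+j$ lies in the set $z_j=\varphi_j(y)$, hence in a
facet of $C$.

Let $s_j=\sum_{i\in E_j}x_i$. For a Laurent monomial $g$ in
$x_1,\ldots,x_n$ and $k\in\ZZ^r$ with $\deg g+\sum k_j=D$, define
\[ \Big\langle g\prod_jx_{n+j}^{k_j}\Big\rangle=
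\begin{cases}
\big\langle g\prod_j(-s_j)^{k_j-1}\big\rangle_{\overline\Sigma}
&\text{if all }k_j\geq1,\\
0&\text{otherwise.}
\end{cases} \]

\begin{lemma} This is an evaluation for $\Sigma$.
\end{lemma}

{\bf Proof.} We use Lemma~\ref{lem-mp} for $\overline\Sigma$. Property
(E1) holds because multiplying $g$ by a polynomial keeps its positive
exponents positive. Property (E2) holds because corresponding maximal
cones of $\Sigma$ and $\overline\Sigma$ have the same volume.

For (E3), let $x^m$ be interior. If $\pos(m)\notin\Sigma$, every term of
$\ell_wx^m$ evaluates to zero by (E1). If $\pos(m)\in\Sigma$, this cone
lies in no facet, so it contains every index $n+j$. Then all terms of
$\ell_wx^m$ fall under the first case of the definition. The substitution
$x_{n+j}=-s_j$ turns the factor $\ell_w$ into
$\sum_{i=1}^n(w,(\bar v_i,0))\,x_i$, which is one of the linear relations
of $\overline\Sigma$. So the value is zero. \qed

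Each $\beta\in R(\overline\Sigma)$ extends uniquely to a relation in
$R(\Sigma)$, by $\beta_{n+j}=-\beta(E_j)$, where
$\beta(E_j)=\sum_{i\in E_j}\beta_i$. All of $R(\Sigma)$ arises in this
way. The effective relations correspond, because up to a linear function
every conewise linear function on $\Sigma$ is pulled back from
$\overline\Sigma$. If $\beta$ is effective, then
$\beta(E_j)=\sum_i\beta_i\varphi_j(\bar v_i)\geq0$, and we can form the
{\em Morrison-Plesser class}
\[ \Phi_\beta=\prod_{i=1}^nx_i^{\beta_i^-}\prod_{j=1}^r(-s_j)^{\beta(E_j)}
\in H^*(\overline\Sigma_{\beta^+}). \]

Let $P(x_1,\ldots,x_n)$ be homogeneous of degree $d$. Since
$v_{n+1}+\cdots+v_{n+r}$ is in the interior of $C$,
Theorem~\ref{thm-eval} applies to $x_{n+1}\cdots x_{n+r}P$. The
coefficient indexed by $\beta\in R(\overline\Sigma)_\eff$ is
\[ \Big\langle P\,x^{-\beta}\prod_jx_{n+j}^{1+\beta(E_j)}\Big\rangle
=\Big\langle P\,x^{-\beta}\prod_j(-s_j)^{\beta(E_j)}
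\Big\rangle_{\overline\Sigma}
=\int_{\overline\Sigma_{\beta^+}}P\,\Phi_\beta. \]
The series involves only the ratios $a_i/a_{n+j}$, $i\in E_j$. So does
the residue, as one sees from (\ref{eq-res}) by rescaling the variables
$t^{v_{n+j}}$. We may therefore set all $a_{n+j}=1$. The result is the
toric residue mirror conjecture, as stated in Theorems~5.1 and~6.1 of
\cite{K}. (The parameters $a_i$ of \cite{BM1,BM2} have the opposite
sign.)

\begin{theorem}\label{thm-ci} Let $P\in\QQ[x_1,\ldots,x_n]$ be
homogeneous of degree $d$, and let $a_{n+1}=\cdots=a_{n+r}=1$. At the
vertex given by $\cT$ of the secondary polytope of
$\Delta_1*\cdots*\Delta_r$ there is the Laurent expansion
\[ \Res\big(t^{v_{n+1}}\cdots t^{v_{n+r}}
P(a_1t^{v_1},\ldots,a_nt^{v_n})\big)
=\sum_{\beta\in R(\overline\Sigma)_\eff}a^\beta
\int_{\overline\Sigma_{\beta^+}}P\,\Phi_\beta. \]
\end{theorem} \qed

\section{Mixed residues and mixed volumes}

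We stay with the Cayley polytope. The last $r$ coordinates of $M$ grade
$S_\Delta$ by $\ZZ^r$. Let $H_f^k$ be the component of $H_f$ of degree
$k$. Following \cite{K}, we find its residue by rescaling the
coefficients of $f$.

Take positive rational numbers $c_1,\ldots,c_r$ and put $\gamma_i=c_j$
for $i\in E_j\cup\{n+j\}$. The vectors $\gamma_iv_i$ lie on the
hyperplane $\sum z_j/c_j=1$, and lying on a hyperplane that misses the
origin is all that the proof of Lemma~\ref{lem-cramer} used. For these
vectors and the variables $x_i/\gamma_i$, the lemma reads
\[ H(\gamma_1x_1,\ldots,\gamma_{n+r}x_{n+r})
=\sum_{|J|=D-1}\gamma_p\gamma^J\,(w_J,v_p)\,x^J\ell_{w_J}. \]
Apply Theorem~\ref{thm-eval} to this polynomial. Since (\ref{eq-term})
holds for each $J$ separately, only the constant term survives:
\[ \sum_kc^k\Res H_f^k=\sum_{\sigma\text{ maximal}}
\gamma^\sigma\Vol(\sigma). \]
The right hand side is $D!$ times the volume of the pyramid
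$C\cap\{\sum z_j/c_j\leq1\}$, the convex hull of $0$ and the
$\gamma_iv_i$. Dividing each $z_j$ by $c_j$ maps it onto the pyramid over
$c_1\Delta_1*\cdots*c_r\Delta_r$. So the right hand side equals
$c_1\cdots c_r\Vol(c_1\Delta_1*\cdots*c_r\Delta_r)$. With mixed volumes
normalized as in \cite[Section~7]{K} by
\[ \Vol(c_1\Delta_1*\cdots*c_r\Delta_r)
=\sum_{q_1+\cdots+q_r=d}V(\Delta_1^{q_1}\cdots\Delta_r^{q_r})\,c^q, \]
we recover Karu's solution of the mixed volume conjecture of \cite{BM2}:

\begin{theorem}\label{thm-mixed} If $k_1,\ldots,k_r$ are positive
integers with sum $d+r$, then
\[ \Res H_f^k=V(\Delta_1^{k_1-1}\cdots\Delta_r^{k_r-1}). \]
\end{theorem} \qed

\end{document}
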